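\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Coker}{Coker}

\title{Stable vector bundles and their K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every compact polyhedron $\Delta\subset\RR^k$ we construct a smooth
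projective threefold with $h^{1,1}=k+2$ and a vector bundle $V$ of rank two
on it, such that the set of K\"ahler classes for which $V$ is slope stable is
homotopy equivalent to $\Delta$. In particular this set, which is convex on
a surface, need not be connected. For Gieseker stability we realise every
compact real algebraic set defined over $\QQ$, up to a factor $\RR^2$ and
together with its rational points. It follows that deciding whether a bundle
on a threefold is Gieseker semistable for some polarisation is at least as
hard as Hilbert's tenth problem over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $X$ be a compact K\"ahler manifold of dimension $n$, with K\"ahler cone
$K(X)$, and let $V\to X$ be a holomorphic vector bundle. Consider the set
$$S(V)=\{\omega\in K(X)\mid V\text{ is slope stable with respect to }\omega\}.$$
If $V$ is indecomposable, then by the Hitchin--Kobayashi correspondence
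\cite{K,UY} this is also the set of classes of K\"ahler metrics for which $V$
has a Hermitian--Einstein metric. When $n=2$ the slope is linear in
$\omega$, so $S(V)$ is convex, and one can pass between any two of its points
without losing stability. When $n\geq3$ it is natural to ask whether $S(V)$
is at least connected, and more generally what restrictions there are on its
topology.

In this paper we prove that all finite homotopy types occur, already in the
smallest possible dimension and rank. Given a compact polyhedron
$\Delta\subset\RR^k$, we construct a smooth projective threefold $X$ with
$h^{1,1}(X)=k+2$ and a bundle $V\to X$ of rank two such that
$$S(V)\simeq\Delta$$
(see Theorem \ref{slope}). Thus $S(V)$ can have any finite number of
components when $h^{1,1}=3$, and any finitely presented fundamental group
when $h^{1,1}=7$. If $h^{1,1}\leq2$ then $S(V)$ is convex (see Theorem
\ref{convex}), so the first of these numbers is optimal.

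We also consider the set $G(V)\subset K(X)$ of classes for which $V$ is
Gieseker semistable. Here we control the homeomorphism type and the
arithmetic. For any affine variety $W$ over $\QQ$ with $W(\RR)$ compact, we
construct a bundle $V$ on a blow up of $\PP^3$ such that
$$G(V)\cong W(\RR)\times\RR^2,$$
and such that $G(V)$ contains the class of an ample line bundle if and only
if $W(\QQ)\neq\emptyset$ (see Theorem \ref{gieseker}). The consequence for
Hilbert's tenth problem is Corollary \ref{hilbert}.

\subsection{}
On surfaces, the dependence of stability on the polarisation is described by
rational linear walls \cite{Q,MW}. Qin \cite{Q} and Schmitt \cite{S} found
that this description fails in higher dimension: walls are not linear, they
may accumulate, and they need not contain rational points. Greb and Toma
\cite{GT} recovered linear walls for slope stability by replacing $\omega$
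with $\omega^{n-1}$. The map $\omega\mapsto\omega^{n-1}$ is an open embedding
\cite{GT,FX}, and it identifies $S(V)$ with the intersection of its image and
a convex cone. The image need not be convex, as Lehmann and Xiao showed
\cite{LX}, and our construction exploits this. For tangent bundles of some
toric varieties the sets $S(V)$ are studied in \cite{HNS}. Gieseker stability
for real classes is due to Greb, Ross and Toma \cite{GRT}, who use it to deal
with Schmitt's irrational walls.

We are not aware of an earlier result on the possible topology of $S(V)$ or
$G(V)$ in dimension at least three. Our theorems are universality statements
of the kind proved by Mn\"ev \cite{M} and Vakil \cite{V} for moduli spaces.
The difference is that here the variety and the bundle are fixed, and only the
K\"ahler class moves.

\subsection{}
The bundle with $S(V)\simeq\Delta$ is obtained in three steps. We first write
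$\Delta$, up to homotopy, as the part of a convex polytope $P\subset\RR^{k+1}$
which lies outside a round ball. We then realise $P$ as a slice of the nef
cone of a threefold $X$. This threefold is the blow up at $k+1$ points of a
complete intersection of large degree, which is made to contain one singular
curve for each facet of $P$ not lying in a coordinate hyperplane. Bounding
a nef cone by a prescribed singular curve is the idea of Miranda's examples
of small Seshadri constants \cite[\S5.2]{L}. In addition, we need to know that
no other curve matters.

The cubic form of $X$ is diagonal, so the exterior of the ball is given by an
inequality $L\cdot\omega^2<0$ for a divisor $L$. In the last step we choose an
extension of $\OO_X$ by $\OO_X(L)$ which can only be destabilised by
$\OO_X(L)$.

\subsection{}
Section \ref{sec:poly} contains the convex geometry, and Section
\ref{sec:three} the construction of the threefolds. The theorem on slope
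stability is proved in Section \ref{sec:slope}. Section \ref{sec:gies}, which
is independent of the preceding ones, treats Gieseker stability. In Section
\ref{sec:low} we discuss the cases in which $S(V)$ is convex.

\subsection{Notations and conventions.}
Varieties are defined over the complex numbers unless another field is
specified, and vector bundles are holomorphic. We write $\simeq$ for homotopy
equivalence and $\cong$ for homeomorphism. Polyhedra are nonempty and
$k\geq1$. The Euclidean product and norm on $\RR^d$ are $\la\,,\ra$ and
$|\cdot|$, and the interior of a polytope $P$ is $P^\circ$.

All the threefolds which we construct are projective with $h^{2,0}=0$. For
these $K(X)$ is the ample cone, which by Kleiman's theorem is the interior of
the nef cone \cite[\S1.4]{L}.

\section{Polytopes and balls}
\label{sec:poly}

\subsection{The exterior of a ball}
We will use the following standard fact. Let $B$ be a manifold and let
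$Z\subset B\times\RR^m$ be an open set whose fibres over $B$ are convex. Then
the projection of $Z$ onto its image in $B$ is a homotopy equivalence. Indeed,
a partition of unity gives a section, and $Z$ retracts linearly onto it.

\begin{lemma}
\label{caps}
Let $P\subset\RR^d$ be the convex hull of a finite set $A$, suppose that
$P^\circ\neq\emptyset$, and let $r>0$. Then
$$\{t\in P^\circ\mid |t|>r\}\simeq
\bigcup_{a\in A}\{u\in S^{d-1}\mid\la a,u\ra>r\}.$$
\end{lemma}

\begin{proof}
Put $h(u)=\max_{a\in A}\la a,u\ra$, and consider the open set
$$Z=\{(t,u)\in P^\circ\times\RR^d\mid |u|<1,\ \la t,u\ra>r\}.$$
Both projections of $Z$ have convex fibres. The image of the first is the left
hand side. The image of the second is $\{u\mid |u|<1,\ h(u)>r\}$. In polar
coordinates this is
$$\{(u,\lambda)\in S^{d-1}\times(0,1)\mid\lambda h(u)>r\},$$
which projects onto the right hand side with intervals as fibres.
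\end{proof}

\subsection{Admissible polytopes}

\begin{definition}
A polytope $P\subset\RR^d$ is \emph{admissible} if it is bounded and of the form
$$P=\{t\in\RR^d_{\geq0}\mid\la m_j,t\ra\leq q\text{ for }1\leq j\leq l\},$$
where $m_1,\dots,m_l\in\ZZ^d_{\geq0}$ are nonzero and $q$ is a positive integer.
\end{definition}

The approximation of a domain by a union of balls in the next proof is a
familiar one, see for example \cite{NSW}.

\begin{lemma}
\label{polytope}
Let $\Delta\subset\RR^k$ be a compact polyhedron and let $d=k+1$. There exist an
admissible polytope $P\subset\RR^d$ and a nonempty open interval
$I\subset\RR_{>0}$ such that for any $r\in I$:
\begin{enumerate}
\item $\{t\in P^\circ\mid |t|>r\}\simeq\Delta$;
\item $|t|^2<2r^2$ for all $t\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S^{d-1}\cap\RR^d_{>0}$ is diffeomorphic to $\RR^k$. Taking a smooth
regular neighbourhood of $\Delta$, we find in it a compact $k$-dimensional
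submanifold $N$ with smooth boundary such that $N\simeq\Delta$. By compactness
there is some $r_0<1$ such that any vector obtained from a point of $N$ by
replacing one or more coordinates by zero has norm at most $r_0$.

Denote by $\dist$ the spherical distance. Choose $0<\rho<\pi/8$ so small that
$\cos2\rho>r_0$ and that every $y\in S^{d-1}$ with $\dist(y,N)\leq2\rho$ has a
unique nearest point $\nu(y)\in N$. The map $\nu$ is continuous, and it is
constant on the geodesic segment from $y$ to $\nu(y)$. For $0\leq\eta<\rho/4$ let
$$T_\eta=\{(y,a)\in S^{d-1}\times N\mid\dist(y,N)\geq\rho-2\eta,\
\dist(y,a)\leq\rho+\eta\}.$$
These compact sets decrease to $T_0$ as $\eta\to0$, and on $T_0$ we have
$a=\nu(y)$. So we can fix $\eta>0$ such that for all $(y,a)\in T_\eta$ the
geodesics from $y$ to $a$ and from $y$ to $\nu(y)$ make an acute angle at $y$.

Rational points are dense in $S^{d-1}$. Hence there is a finite set
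$A\subset N\cap\QQ^d$ such that every point of $N$ is at distance less than
$\eta$ from $A$. Take any $\rho'$ with $|\rho'-\rho|<\eta$, and let $U$ be the
union of the open spherical balls of radius $\rho'$ centred at the points of $A$.

We claim that $U$ deformation retracts onto $N$ along the geodesics from $y$
to $\nu(y)$. We only have to check that these geodesics stay in $U$. All points
at distance less than $\rho-2\eta$ from $N$ lie in $U$. If $y$ is any other
point of the ball centred at $a\in A$, then $(y,a)\in T_\eta$. Therefore
$\dist(y,a)$ decreases as $y$ moves towards $\nu(y)$, for as long as
$\dist(y,N)\geq\rho-2\eta$. This proves the claim, so $U\simeq\Delta$.

Let $A'$ consist of $A$ and of all the vectors obtained from points of $A$ by
replacing some coordinates by zero, and let $P$ be the convex hull of $A'$. This
is a rational polytope in $\RR^d_{\geq0}$ with nonempty interior, and it is
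preserved by the coordinate projections. So if an inequality $\la m,t\ra\leq q$
holds on $P$, then it still holds after replacing the negative entries of $m$ by
zero, and on $\RR^d_{\geq0}$ the new inequality implies the old one. If the new
vector $m$ is nonzero then $q>0$, because $P$ meets $\RR^d_{>0}$. Clearing
denominators, we see that $P$ is admissible.

Let $I=\{\cos\rho'\mid|\rho'-\rho|<\eta\}$ and $r=\cos\rho'\in I$. The points
of $A'\setminus A$ have norm at most $r_0<r$, so they contribute nothing to the
union in Lemma \ref{caps}. That union is therefore $U$, which gives (1).
Statement (2) holds because $P$ lies in the closed unit ball and $\rho'<\pi/4$.
\end{proof}

Properties (1) and (2) are preserved if $P$ and $I$ are multiplied by the same
positive number.

\section{Threefolds with prescribed K\"ahler cone}
\label{sec:three}

In this section we fix an admissible polytope $P\subset\RR^d$, defined by the
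vectors $m_j=(m_{j1},\dots,m_{jd})$ and the integer $q$.

\subsection{The curves $\Gamma_j$}
\label{curves}
Choose distinct points $p_1,\dots,p_d$ in a plane of $\PP^3$. For any large
enough integer $\delta$ and any $j$, this plane contains an irreducible curve
$\Gamma_j$ of degree $\delta$ with
$$\mult_{p_i}\Gamma_j=m_{ji}\qquad\text{for all }i.$$
To see this, blow up the plane at those $p_i$ for which $m_{ji}>0$. The class of
degree $\delta$ and multiplicities $m_{ji}$ is very ample for large $\delta$,
and we take the image of a general member.

We fix such a $\delta$ and replace $P$ by $(\delta/q)P$. From now on, then,
\begin{equation}
\label{P}
P=\{t\in\RR^d_{\geq0}\mid\la m_j,t\ra\leq\delta\text{ for }1\leq j\leq l\}.
\end{equation}
We also fix a positive integer $M$ such that
\begin{equation}
\label{M}
M\geq|t|\quad\text{and}\quad M\geq2|t|^2\qquad\text{for all }t\in P.
\end{equation}
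Let $\Gamma=\bigcup_j\Gamma_j$, with its reduced structure, and let
$Z\subset\PP^3$ be the subscheme defined by the ideal sheaf
$\II_\Gamma\cap\fm_{p_1}^M\cap\dots\cap\fm_{p_d}^M$.

\subsection{The complete intersection $Y$}
Take homogeneous coordinates $z_0,\dots,z_3,w_1,\dots,w_4$ on $\PP^7$, and
identify $\PP^3$ with the subspace $w_1=\dots=w_4=0$. The following is a Bertini
argument of the type used in \cite{AK}.

\begin{lemma}
\label{Y}
For every large enough $s$ there is a smooth threefold $Y\subset\PP^7$, which is
a complete intersection of four hypersurfaces of degree $s$, such that:
\begin{enumerate}
\item as a set, $Y\cap\PP^3=\Gamma\cup\{p_1,\dots,p_d\}$;
\item the restriction to $Y$ of each $w_\beta$ vanishes to order at least $M$ at
each $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $s\geq2$ such that the forms of degree $s$ vanishing on $Z$ generate its
ideal sheaf in $\PP^7$, and let $Y$ be defined by four general such forms. They
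can be written as
$$F_\alpha=f_\alpha(z)+\sum_{\beta=1}^4g_{\alpha\beta}(z,w)\,w_\beta,
\qquad 1\leq\alpha\leq4,$$
where the $f_\alpha$ are general forms of degree $s$ vanishing on $Z$ and the
$g_{\alpha\beta}$ are general forms of degree $s-1$.

We check that the differentials $dF_\alpha$ are independent at every point of
$Y$. Away from $Z$ this is Bertini's theorem. At the points $p_i$ and at the
finitely many singular points of $\Gamma$ it holds because the matrix
$(g_{\alpha\beta})$ is invertible there. The rest of $Z$ is a smooth curve. Along
it the $dF_\alpha$ are four general elements of a generating space of sections
of the twisted conormal bundle, which has rank six. Such sections are dependent
only in codimension three, hence nowhere on a curve.

Four general members of a linear system without base points on the threefold
$\PP^3\setminus Z$ have no common zero, and this gives (1). Near $p_i$ we have
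$w=-(g_{\alpha\beta})^{-1}f$ on $Y$, and this gives (2).
\end{proof}

\subsection{The blow up $X$}
Let $Y$ be as in Lemma \ref{Y} and let $e=s^4$ be its degree. Note that $e$ can
be taken arbitrarily large while $P$ and $M$ stay fixed. Let $\pi:X\to Y$ be the
blow up of $p_1,\dots,p_d$, with exceptional divisors $E_1,\dots,E_d$. We denote
by $H$ both the hyperplane class of $Y$ and its pullback to $X$. By the Lefschetz
theorem $H$ generates $\operatorname{Pic}Y=H^2(Y;\ZZ)$. Hence $H,E_1,\dots,E_d$
is a basis of $H^2(X;\RR)$, and $h^{1,1}(X)=d+1$.

For $t\in\RR^d$ we put $\omega_t=H-\sum_it_iE_i$. Since $E_i^3=1$, we have
\begin{equation}
\label{numbers}
H\cdot\omega_t^2=e,\qquad E_i\cdot\omega_t^2=t_i^2.
\end{equation}

\begin{theorem}
\label{cone}
The K\"ahler cone of $X$ is
$$K(X)=\{x\,\omega_t\mid x>0,\ t\in P^\circ\}.$$
\end{theorem}

\begin{proof}
It is enough to show that the nef cone is $\{x\,\omega_t\mid x\geq0,\ t\in P\}$.
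Suppose that $xH-\sum t_iE_i$ is nef. Intersecting with a line in $E_i$ gives
$t_i\geq0$, and intersecting with the strict transform of $\Gamma_j$ gives
$\la m_j,t\ra\leq\delta x$. As $P$ is bounded, these inequalities define the cone
over $P$.

Conversely, let $t\in P$ and let $C\subset X$ be an irreducible curve. If $C$
lies in some $E_i$ or is the strict transform of some $\Gamma_j$, then
$\omega_t\cdot C\geq0$ by (\ref{P}). Otherwise, by (1) in Lemma \ref{Y}, some
$w_\beta$ does not vanish identically on the curve $C_0=\pi(C)$. Counting its
zeroes on $C_0$ and using (2) in the same lemma, we get
$$\deg C_0\geq M\sum_i\mult_{p_i}C_0.$$
Since $t_i\leq M$, it follows that
$\omega_t\cdot C=\deg C_0-\sum_it_i\mult_{p_i}C_0\geq0$.
\end{proof}

We will also need a lower bound for the degrees of divisors which is uniform up
to the boundary of $K(X)$.

\begin{lemma}
\label{divisors}
If $D\subset X$ is a prime divisor different from $E_1,\dots,E_d$, then
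$D\cdot\omega_t^2\geq e/2$ for all $t\in P$.
\end{lemma}

\begin{proof}
The divisor $D_0=\pi(D)$ has class $aH$ for some integer $a\geq1$. Let $\mu_i$ be
its multiplicity at $p_i$. Some $w_\beta$ does not vanish identically on $D_0$,
and it cuts out on $D_0$ an effective $1$-cycle of degree $ae$. The multiplicity
of this cycle at $p_i$ is at least $M\mu_i$ \cite[\S12.4]{F}, and it cannot exceed
the degree. So $\mu_i\leq ae/M$. By (\ref{numbers}) and (\ref{M}),
\[
D\cdot\omega_t^2=ae-\sum_i\mu_it_i^2\geq ae\Bigl(1-\frac{|t|^2}{M}\Bigr)
\geq\frac e2.\qedhere
\]
\end{proof}

\section{Slope stability}
\label{sec:slope}

Recall that the slope of a torsion free sheaf $F$ on an $n$-dimensional compact
K\"ahler manifold is $\mu_\omega(F)=c_1(F)\cdot\omega^{n-1}/\rk F$. A bundle $V$
is slope stable with respect to $\omega$ if $\mu_\omega(F)<\mu_\omega(V)$ for
every coherent subsheaf $F\subset V$ with $0<\rk F<\rk V$.

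\subsection{The bundle $V$}
\label{bundle}
Let $\Delta\subset\RR^k$ be a compact polyhedron. Take $P$ and $I$ as in Lemma
\ref{polytope}, and rescale both by the factor $\delta/q$ of Subsection
\ref{curves}. Let $X$ be the threefold of Section \ref{sec:three}, with $e$ so
large that there is an integer $b\geq4$ satisfying
$$r:=\sqrt{e/b}\in I.$$
Define $L=H-b\sum_iE_i$. By (\ref{numbers}) and by (2) in Lemma \ref{polytope},
for all $t\in P$ we have
\begin{equation}
\label{degL}
L\cdot\omega_t^2=e-b|t|^2=b(r^2-|t|^2)>-e.
\end{equation}

\begin{lemma}
\label{class}
There is a class $\xi\in H^1(X,\OO_X(L))$ with the following property. If
$D=\sum k_iE_i$ with all $k_i\geq0$, and the image of $\xi$ in
$H^1(X,\OO_X(L+D))$ is zero, then $k_i\geq b-2$ for every $i$. In particular
$\xi\neq0$.
\end{lemma}

\begin{proof}
For $c\in\ZZ$ let $J_i(c)=\OO_Y(1)\otimes\OO_Y/\fm_{p_i}^c$, where
$\fm_{p_i}^c=\OO_Y$ if $c\leq0$. For any integers $c_i$ we have
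$$\pi_*\OO_X\Bigl(-\sum c_iE_i\Bigr)=\prod_i\fm_{p_i}^{c_i},\qquad
R^1\pi_*\OO_X\Bigl(-\sum c_iE_i\Bigr)=0,$$
the second because line bundles on $\PP^2$ have no $H^1$. Since $Y$ is a
complete intersection of dimension three, $H^1(Y,\OO_Y(1))=0$ and
$h^0(Y,\OO_Y(1))=8$. It follows that
$$H^1\Bigl(X,\OO_X\bigl(H-\sum c_iE_i\bigr)\Bigr)=
\Coker\Bigl(H^0(Y,\OO_Y(1))\to\bigoplus_iJ_i(c_i)\Bigr).$$
These identifications are compatible with the natural maps obtained by
decreasing the $c_i$.

The space $J_i(3)$ has dimension $10>8$. So we can choose $\xi_i\in J_i(b)$ whose
image in $J_i(3)$ does not come from $H^0(Y,\OO_Y(1))$. Let $\xi$ be the class of
$(\xi_1,\dots,\xi_d)$. If $b-k_i\geq3$ for some $i$, then projecting to $J_i(3)$
shows that the image of $\xi$ in $H^1(X,\OO_X(L+D))$ is nonzero.
\end{proof}

We define $V$ to be the extension with class $\xi$:
\begin{equation}
\label{ext}
0\to\OO_X(L)\to V\to\OO_X\to0.
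\end{equation}

\subsection{The stable classes}

\begin{lemma}
\label{stable}
Let $t\in P^\circ$. If $|t|>r$ then $V$ is slope stable with respect to
$\omega_t$. If $|t|\leq r$ then $V$ is not polystable with respect to $\omega_t$.
\end{lemma}

\begin{proof}
Write $\lambda=L\cdot\omega_t^2$, so that $\OO_X(L)$ has slope $\lambda$ and $V$
has slope $\lambda/2$. By (\ref{degL}), $\lambda<0$ if and only if $|t|>r$.

If $\lambda>0$ then $\OO_X(L)$ destabilises $V$. If $\lambda=0$ and $V$ were
polystable, then the subbundle $\OO_X(L)$ would be a direct summand, which
contradicts $\xi\neq0$.

Now suppose that $\lambda<0$, and let $F\subset V$ be a saturated subsheaf of
rank one. It is reflexive, so it is a line bundle. If the map $F\to\OO_X$ is
zero then $F=\OO_X(L)$, whose slope is $\lambda<\lambda/2$. Otherwise
$F=\OO_X(-D)$ for an effective divisor $D$. The pullback of (\ref{ext}) to $F$
splits, so $\xi$ maps to zero in $H^1(X,\OO_X(L+D))$. We have to prove that
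$D\cdot\omega_t^2>-\lambda/2$.

If $D$ has a component which is not exceptional, then Lemma \ref{divisors} and
(\ref{degL}) give
$$D\cdot\omega_t^2\geq e/2>-\lambda/2.$$
If all the components of $D$ are exceptional, then $D\geq(b-2)\sum E_i$ by Lemma
\ref{class}. Since $b\geq4$, we obtain
\[
D\cdot\omega_t^2\geq(b-2)|t|^2\geq\frac{b|t|^2}{2}>\frac{b|t|^2-e}{2}
=-\frac{\lambda}{2}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{slope}
For any compact polyhedron $\Delta\subset\RR^k$ there exist a smooth projective
threefold $X$ with $h^{1,1}(X)=k+2$ and a vector bundle $V\to X$ of rank two such
that:
\begin{enumerate}
\item $S(V)$ is an open subset of $K(X)$ which is homotopy equivalent to $\Delta$;
\item $V$ admits a Hermitian--Einstein metric with respect to a K\"ahler metric
on $X$ if and only if the class of this metric belongs to $S(V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X$ and $V$ as in Subsection \ref{bundle}. Theorem \ref{cone} and Lemma
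\ref{stable} give
$$S(V)=\{x\,\omega_t\mid x>0,\ t\in P^\circ,\ |t|>r\},$$
so (1) follows from Lemma \ref{polytope}. A bundle on a compact K\"ahler manifold
admits a Hermitian--Einstein metric if and only if it is polystable
\cite{K,UY}. By Lemma \ref{stable}, $V$ is polystable only when it is stable,
and this gives (2).
\end{proof}

\begin{corollary}
For bundles of rank two on smooth projective threefolds, $S(V)$ can have any
finite number of connected components with $h^{1,1}=3$. It can be connected with
any finitely presented fundamental group with $h^{1,1}=7$.
\end{corollary}

\begin{proof}
Take for $\Delta$ a finite subset of $\RR$, or a connected finite complex of
dimension two embedded in $\RR^5$.
\end{proof}

In these examples each component of $S(V)$ is an open cone, so it contains
classes of ample line bundles. Two Hermitian--Einstein structures on $V$ whose
K\"ahler classes lie in different components cannot be joined by a continuous
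family of K\"ahler metrics on $X$ and Hermitian--Einstein metrics on $V$.

\begin{remark}
The same homotopy types occur in every dimension $n>3$. Let $V'$ be the pullback
of $V$ to $X\times\PP^{n-3}$, whose K\"ahler cone is $K(X)\times\RR_{>0}$. The
pullback of (\ref{ext}) does not split, and the degree of the pullback of $L$ with
respect to $(\omega,y)$ is a positive multiple of $L\cdot\omega^2$. So $V'$ is not
polystable if $\omega\notin S(V)$. If $\omega\in S(V)$, then $V'$ is simple and is
Hermitian--Einstein for a product metric, so it is stable. Hence
$S(V')=S(V)\times\RR_{>0}$.
\end{remark}

\section{Gieseker stability}
\label{sec:gies}

\subsection{Hilbert polynomials}
Following \cite{GRT}, we define the Hilbert polynomial of a coherent sheaf $F$
with respect to $\omega\in K(X)$ by
$$P^\omega_F(m)=\int_X\ch(F)\,e^{m\omega}\Td(X).$$
A bundle $V$ is Gieseker semistable with respect to $\omega$ if
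$P^\omega_F(m)/\rk F\leq P^\omega_V(m)/\rk V$ for every nonzero subsheaf
$F\subset V$ and all large $m$. We denote by $G(V)$ the set of such $\omega$. A
direct sum of line bundles is Gieseker semistable if and only if all the summands
have the same Hilbert polynomial.

In this section $X$ will be the blow up of $\PP^3$ at finitely many distinct
rational points, with exceptional divisors $E_i$, and $H$ will be the pullback of
the hyperplane class. Put $B(y)=y(y-1)(y-2)/6$. For $\omega=xH-\sum t_iE_i$ and
$D=\sum a_iE_i$, the Riemann--Roch theorem gives
\begin{equation}
\label{RR}
P^\omega_{\OO_X(D)}(m)=B(mx+3)+\sum_iB(a_i-mt_i).
\end{equation}
We will use the identities
\begin{equation}
\label{diff}
B(y+2)-B(y)=y^2,\qquad B(y+2)-2B(y+1)+B(y)=y.
\end{equation}

\subsection{Diagonal equations}
We say that an equation in the variables $\tau_1,\dots,\tau_l$ is \emph{diagonal}
if it has one of the forms
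$$\sum_vc_v\tau_v=0\qquad\text{or}\qquad\sum_vc_v\tau_v^2=0,
\qquad\text{with }c_v\in\ZZ.$$

\begin{lemma}
\label{diagonal}
Let $W$ be an affine variety over $\QQ$, not necessarily irreducible, such that
$W(\RR)$ is compact. There is a finite system of diagonal equations whose set $C$
of solutions in $\RR^l_{>0}$ admits a homeomorphism
$$\RR_{>0}\times W(\RR)\to C,\qquad(\lambda,z)\mapsto\lambda\,\tau(z),$$
which identifies $\QQ_{>0}\times W(\QQ)$ with $C\cap\QQ^l$.
\end{lemma}

\begin{proof}
By introducing a new coordinate for each monomial up to some degree, we may assume
that $W$ is defined by equations of degree at most two in $z_1,\dots,z_h$. Add a
coordinate $z_0$ and write them as quadratic forms $Q_\alpha(z_0,\dots,z_h)$, so
that $W$ is their zero locus in the hyperplane $z_0=1$.

As $W(\RR)$ is compact, the linear forms which are positive on it make up an open
set containing $z_0$. The rational points of this set are Zariski dense. So we can
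choose among them $\ell_1=z_0,\ell_2,\dots,\ell_l$ which span all linear forms and
whose squares span all quadratic forms. The map $\tau=(\ell_1,\dots,\ell_l)$ is a
rational linear embedding $\RR^{h+1}\to\RR^l$. Our system consists of linear
equations for its image, together with the expressions of the $Q_\alpha$ as
rational combinations of the $\ell_v^2$, with denominators cleared. A solution in
$\RR^l_{>0}$ has $z_0=\tau_1>0$, so it is uniquely of the form $\lambda\tau(z)$
with $\lambda=\tau_1$ and $z\in W(\RR)$. Conversely, all these vectors are
positive solutions.
\end{proof}

\begin{lemma}
\label{sum}
Let $C\subset\RR^l_{>0}$ be the set of positive solutions of a finite system of
diagonal equations. There exist a blow up $X$ of $\PP^3$ at finitely many points,
a surjection $i\mapsto v(i)$ from the set of these points to $\{1,\dots,l\}$, and
a direct sum of line bundles $V\to X$, such that
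$$G(V)=K(X)\cap\Bigl\{xH-\sum_i\tau_{v(i)}E_i\Bigm|x\in\RR,\ \tau\in C\Bigr\}.$$
\end{lemma}

\begin{proof}
Let $N\geq1$ be at least twice the absolute value of every coefficient in the
system. For each $v$ we blow up $3N$ points, which we call the points of type $v$.
We give to $N$ of them the label $0$, to $N$ the label $1$, and to $N$ the label
$2$. Any labelling $(a_i)$ defines a divisor $\sum a_iE_i$, and we call $D_0$ the
divisor of this initial labelling. We define further divisors by changing the
initial labelling in the following ways.

\begin{enumerate}
\item For each two points $i,j$ of the same type with $a_i<a_j$, we exchange their
labels.
\item For each equation $\sum c_v\tau_v^2=0$, we do the following for all $v$ at
once. If $c_v\geq0$, we change $c_v$ labels of type $v$ from $0$ to $2$. If
$c_v<0$, we change $|c_v|$ of them from $2$ to $0$.
\item For each equation $\sum c_v\tau_v=0$, we do the following for all $v$ at
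once. If $c_v\geq0$, we change $c_v$ pairs of labels of type $v$ from $(1,1)$ to
$(0,2)$. If $c_v<0$, we change $|c_v|$ pairs from $(0,2)$ to $(1,1)$.
\end{enumerate}

Let $V$ be the direct sum of $\OO_X(D_0)$ and the line bundles of all these
divisors, and let $\omega=xH-\sum t_iE_i$ be a K\"ahler class, so that all
$t_i>0$. We compare the Hilbert polynomial of each summand with that of
$\OO_X(D_0)$, using (\ref{RR}).

For a divisor of kind (1), the difference vanishes if $t_i=t_j$, and its
coefficient of $m^2$ is $(a_j-a_i)(t_i^2-t_j^2)/2$. So all these differences
vanish if and only if $t_i=\tau_{v(i)}$ for some $\tau\in\RR^l_{>0}$. Assume that
this is the case. By (\ref{diff}), the difference is then $m^2\sum c_v\tau_v^2$
for a divisor of kind (2), and $-m\sum c_v\tau_v$ for a divisor of kind (3). These
all vanish exactly when $\tau\in C$.
\end{proof}

\subsection{The semistable classes}

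\begin{theorem}
\label{gieseker}
Let $W$ be an affine variety over $\QQ$, not necessarily irreducible, such that
$W(\RR)$ is compact. There exist a blow up $X$ of $\PP^3$ at finitely many
rational points and a direct sum of line bundles $V\to X$ such that:
\begin{enumerate}
\item $G(V)$ is homeomorphic to $W(\RR)\times\RR^2$;
\item $V$ is Gieseker semistable with respect to some ample line bundle if and
only if $W(\QQ)\neq\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{sum} to the system given by Lemma \ref{diagonal}. The set of
vectors $t$ for which $H-\sum t_iE_i$ is nef is compact and convex. It contains
$0$ and the vectors of the standard basis, since $H$ and the $H-E_i$ are nef.
Hence its gauge function is finite, positive and convex on the open positive
orthant, and therefore continuous there. Consequently, there is a continuous
function $\epsilon:W(\RR)\to\RR_{>0}$ such that the class
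$$xH-\lambda\sum_i\tau_{v(i)}(z)E_i$$
is K\"ahler if and only if $0<\lambda<x\,\epsilon(z)$. By the two lemmas, these
classes form $G(V)$. The coordinates $(z,x,\lambda/(x\epsilon(z)))$ identify
$G(V)$ with $W(\RR)\times\RR_{>0}\times(0,1)$, which proves (1). The class above
is rational if and only if $x$, $\lambda$ and $z$ are rational, which proves (2).
\end{proof}

\begin{corollary}
\label{hilbert}
Suppose that there is an algorithm which decides whether a given direct sum of
line bundles, on a blow up of $\PP^3$ at rational points, is Gieseker semistable
with respect to some ample line bundle. Then there is an algorithm which decides
whether a given polynomial with integer coefficients has a rational zero.
\end{corollary}

\begin{proof}
We use a variant of a device of R.~Robinson (see \cite{Sm}) to reduce to compact
varieties. Given $f\in\ZZ[x_1,\dots,x_h]$, let $F(x,z)$ be its homogenisation, and
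let $W$ be defined by
$$F(x,z)=0,\qquad z^2+2w^2=1,\qquad
x_1^2+\dots+x_h^2+y_1^2+\dots+y_4^2=1.$$
All coordinates are bounded by $1$ on $W(\RR)$. A rational point of $W$ has
$z\neq0$, so it gives the zero $x/z$ of $f$. Conversely, let $a$ be a rational zero
of $f$. The rational points of the ellipse $z^2+2w^2=1$ are dense in it, so there
is one with $|za|\leq1$. By Lagrange's four square theorem, $(x,z,w)=(za,z,w)$
extends to a rational point of $W$.

Since we have an explicit bound for $W(\RR)$, the constructions in Lemmas
\ref{diagonal} and \ref{sum} can be carried out algorithmically. The result now
follows from (2) in Theorem \ref{gieseker}.
\end{proof}

\section{The cases $\dim X=2$ and $h^{1,1}(X)\leq2$}
\label{sec:low}

We finish by checking that disconnected examples cannot be smaller than those of
Theorem \ref{slope}. A line bundle is stable for every K\"ahler class, so the rank
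cannot be lowered. For the dimension and for $h^{1,1}$ we have the following
statement. It is well known for surfaces, and in the second case it also follows
from the results of \cite{GT,FX}.

\begin{theorem}
\label{convex}
Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq2$. If $n=2$
or $h^{1,1}(X)\leq2$, then $S(V)$ is convex for every vector bundle $V\to X$.
\end{theorem}

\begin{proof}
Let $\Phi:K(X)\to H^{1,1}(X;\RR)^*$ be the map $\omega\mapsto\omega^{n-1}$. Each
subsheaf of $V$ imposes a strict linear inequality on $\Phi(\omega)$, so $S(V)$ is
the preimage of a convex cone. If $n=2$ then $\Phi$ is linear, and if
$h^{1,1}(X)=1$ there is nothing to prove.

Suppose that $h^{1,1}(X)=2$. The derivative of $\Phi$ at $\omega$ is the bilinear
form $(\alpha,\beta)\mapsto(n-1)\,\alpha\cdot\beta\cdot\omega^{n-2}$, which is
nondegenerate by the Hodge--Riemann relations. The image of $\Phi$ lies in the
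open half plane of functionals which are positive on a fixed K\"ahler class. Being
homogeneous, $\Phi$ induces a local diffeomorphism from the interval of rays of
$K(X)$ to the interval of rays of this half plane. Such a map is monotone, so the
preimage of an interval is an interval.
\end{proof}

\end{document}
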